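\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\CO}{\mathcal{C}\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nowhere continuous fractional harmonic maps into spheres}
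\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RN$, $N\geq 2$, be a bounded open set and let $s\in[1/2,1)$. We study the maps $u:\RN\to\Sph^1$ of finite energy that solve
\[
\left\{
\begin{aligned}
(-\Delta)^s u&=u\,\mathbb{D}_s^2(u), &&\textup{in }\Omega,\\
u&=g, &&\textup{in }\RN\setminus\Omega,
\end{aligned}
\right.
\]
where $\mathbb{D}_s^2$ is the nonlocal ``gradient square''. For every exterior datum $g$ of finite energy, non-constant if $s=1/2$, we find uncountably many weak solutions that are discontinuous at every point of $\Omega$. Their energy can be taken arbitrarily close to the minimal one. The case $s=1/2$ is the nonlocal counterpart of Rivi\`ere's theorem on everywhere discontinuous harmonic maps. As a consequence, nowhere continuous weakly $s$-harmonic maps into spheres exist if and only if $N>2s$. The proof at $s=1/2$ rests on a strict energy inequality, due to the positivity of $\mathbb{D}_{1/2}^2$, and on Baire's theorem.
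\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

Fractional harmonic maps are the critical points of a Gagliardo seminorm among maps with values in a given manifold. Since their introduction by Da Lio and Rivi\`ere \cite{DR} they have been studied intensively. They describe the boundary values of free boundary minimal surfaces and the limits of Ginzburg--Landau boundary reactions \cite{MS}, and they are related to nonlocal minimal surfaces \cite{MPS}.

\medbreak
The aim of this paper is to decide whether the equation of these maps, with no further hypothesis, implies any regularity. We identify $\R^2$ with $\mathbb{C}$ and consider the Dirichlet problem
\[ \tag{$P_g$}\label{Pg}
\left\{
\begin{aligned}
(-\Delta)^s u&=u\,\mathbb{D}_s^2(u),\quad |u|=1, &&\textup{in }\Omega,\\
u&=g, &&\textup{in }\CO:=\RN\setminus\Omega,
\end{aligned}
\right.
\]
under the assumption
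\[ \tag{$A_1$}\label{A1}
\left\{
\begin{aligned}
&\Omega\subset\RN,\ N\geq2,\textup{ is a non-empty bounded open set},\\
&s\in[1/2,1),\\
&g:\RN\to\Sph^1\textup{ is measurable and }\E_s(g)<\infty.
\end{aligned}
\right.
\]
Here
\[
(-\Delta)^su(x):=a_{N,s}\,\textup{p.v.}\int_{\RN}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad
\mathbb{D}_s^2(u)(x):=\frac{a_{N,s}}{2}\int_{\RN}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dy,
\]
and $a_{N,s}>0$ is the constant for which $(-\Delta)^s$ has symbol $|\xi|^{2s}$. The energy is
\[
\E_s(u):=\frac{a_{N,s}}{4}\iint_{D_\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy,\qquad D_\Omega:=(\RN\times\RN)\setminus(\CO\times\CO).
\]

\medbreak
As $s\to1^-$, the equation formally becomes the harmonic map system $-\Delta u=u|\nabla u|^2$, for which the question is settled. Weak solutions with values in a sphere are smooth if $N=2$ \cite{H}. If $N\geq3$, those that are stationary, i.e. also critical for deformations of the domain, are smooth outside a small closed set \cite{E}. On the other hand, Rivi\`ere \cite{R1} proved that every smooth non-constant boundary datum admits a weakly harmonic extension from $B^3$ into $\Sph^2$ that is discontinuous everywhere. In higher dimensions, Pakzad \cite{P} obtained infinitely many weak solutions for non-constant data.

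\medbreak
The positive results have nonlocal versions. Weakly $s$-harmonic maps into spheres are smooth if $N=1$ and $s\geq1/2$ \cite{DR,MPS}. For $N>2s$, partial regularity of stationary maps was proved by Millot and Sire \cite{MS} when $s=1/2$, and by Millot, Pegon and Schikorra \cite{MPS} for all $s\in(0,1)$. See \cite{MP} for minimizers and \cite{HXZ,KNS,DHSW} for recent developments. When $N>2s$, these results assume stationarity, minimality or the smallness of a scale invariant quantity. For $s<1/2$ some such hypothesis is clearly needed, because $H^s$ contains characteristic functions and every map of finite energy with values in $\{-1,1\}$ solves the equation. For $s\geq1/2$ these examples disappear. Singular solutions such as $x/|x|$ are known, but, to the best of our knowledge, it was open whether a weak solution must be continuous anywhere.

\medbreak
We work with the usual notion of solution. Let
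\[
\A_g^s:=\big\{u:\RN\to\Sph^1\textup{ measurable}:\ u=g\textup{ a.e. in }\CO,\ \E_s(u)<\infty\big\},\qquad e_s(g):=\inf_{\A_g^s}\E_s.
\]

\begin{definition}\label{weak}
A measurable map $u:\RN\to\Sph^k$, $k\geq1$, is \textit{weakly $s$-harmonic} in $\Omega$ if $\E_s(u)<\infty$ and
\[
\frac{a_{N,s}}{2}\iint_{D_\Omega}\frac{(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\,dx\,dy=\int_\Omega\mathbb{D}_s^2(u)\,u\cdot\varphi\,dx,\quad\forall\ \varphi\in C_0^\infty(\Omega;\R^{k+1}).
\]
A \textit{weak solution} to \eqref{Pg} is an element of $\A_g^s$ that is weakly $s$-harmonic in $\Omega$. We call $u$ \textit{nowhere continuous} in $\Omega$ if no map equal to $u$ a.e. is continuous at any point of $\Omega$.
\end{definition}

Our main result concerns half-harmonic maps.

\begin{theorem}\label{T1}
Assume \eqref{A1} with $s=1/2$ and suppose that $g$ is not a.e. constant in $\CO$. Then, for every $\e>0$, \eqref{Pg} has uncountably many weak solutions $u$ with the following properties:
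\begin{itemize}
\item[1)] $\E_s(u)<e_s(g)+\e$.
\item[2)] $\E_s(u)\leq\E_s(ue^{i\phi})$ for every real $\phi\in H^s(\RN)$ with compact support in $\Omega$.
\item[3)] There are no ball $B\subset\Omega$ and real $\phi\in H^{1/2}(B)$ such that $u=e^{i\phi}$ a.e. in $B$.
\end{itemize}
In particular, the essential range of $u$ in every ball of $\Omega$ is the whole circle, and $u$ is nowhere continuous in $\Omega$.
\end{theorem}

\begin{remark} $ $
\begin{itemize}
\item[a)] The exponent $s=1/2$ is the one that corresponds to \cite{R1}. In $H^{1/2}(\R^2;\Sph^1)$, as in $H^1(\R^3;\Sph^2)$, topological singularities are well defined but can be lost in a weak limit. The hypothesis that the datum is non-constant is also the one made in \cite{R1}.
\item[b)] The datum may be smooth and as close to a constant as one wishes. Thus neither small energy nor the minimality property 2) can replace stationarity in the results of \cite{MS,MPS}.
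\item[c)] Weakly harmonic maps into $\Sph^1$ are smooth in every dimension, since their phase is harmonic. For this target the phenomenon has no local analogue.
\end{itemize}
\end{remark}

Above the exponent $1/2$ the proof is simpler and constant data are allowed.

\begin{theorem}\label{T2}
Assume \eqref{A1} with $s\in(1/2,1)$. Then the conclusions of Theorem \ref{T1} hold, with no further condition on $g$.
\end{theorem}

Together with the known results in dimension one, the two theorems give the exact range in which partial regularity fails.

\begin{cor}\label{C1}
Let $N\geq1$, $k\geq1$, $s\in(0,1)$ and let $\Omega\subset\RN$ be a non-empty bounded open set. There exists a map into $\Sph^k$ that is weakly $s$-harmonic and nowhere continuous in $\Omega$ if and only if $N>2s$.
\end{cor}

Let us describe the proofs. The case $s>1/2$ has a parallel in the treatment of $\mathbb{D}_s^2$ by Abdellaoui and Fern\'andez \cite{AF}, who studied scalar equations with this term, among them a model of \eqref{Pg}. The key point of their existence theory \cite[Section 4]{AF} is to work in a set that is bounded in a space with slightly more differentiability than the one seen by the nonlocal gradient term. On such a set the term is continuous in $L^1$ for a much weaker topology. They use this to apply Schauder's theorem, and here a similar continuity preserves singularities. Indeed, the topological singularities of a circle-valued map are recorded by its Jacobian, which is controlled by the $L^1$ norm of $\mathbb{D}_{1/2}^2$. If $s>1/2$, the energy supplies the extra differentiability. We can then minimize $\E_s$ among the maps with a given Jacobian of full support, and Theorem \ref{T2} follows. Singular solutions with prescribed vortices were obtained in a similar spirit by Almeida \cite{A} for generalized harmonic maps in $W^{1,p}$, $p<2$.

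\medbreak
If $s=1/2$, there is no differentiability to spare. A minimizing sequence may erase a singularity along the boundary of a flat $(N-1)$-dimensional disc $\Delta$, losing an energy $\pi|\Delta|$. Following Bethuel, Brezis and Coron \cite{BBC} and Rivi\`ere \cite{R1}, we account for this loss with a relaxed energy, and we have to show that keeping the singularity is strictly cheaper. This step resembles the non-existence argument of \cite[Section 5]{AF}, where a positive term is tested against the square of a function and compared with the energy of that function. In our case the positive term is $\mathbb{D}_{1/2}^2(u)$ itself, which is bounded from below because it sees the exterior datum. This leads to
\begin{equation}\label{intro}
\tfrac12\big(\E_{1/2}(uw)+\E_{1/2}(u\bar w)\big)\leq\E_{1/2}(u)+\E_{1/2}(w)-\gamma\int_\Omega|w-1|^2\,dx,
\end{equation}
with $\gamma>0$ depending only on $\Omega$ and $g$. If $w$ is concentrated within distance $\tau$ of $\Delta$, the last term has order $\tau$, while $\E_{1/2}(w)$ exceeds $\pi|\Delta|$ only by $O(\tau^2|\log\tau|)$.

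\medbreak
Strict inequalities for the insertion of a bubble go back to Brezis and Coron \cite{BC}; see \cite{HM} for half-harmonic maps on an interval. The advantage of \eqref{intro} is that it requires no regularity of $u$ and is uniform in $u$. It does not tell us which of the two orientations gives the gain. We overcome this by inserting many discs at once and minimizing over all their orientations. Baire's theorem then replaces the iterative construction of \cite{R1}.

\medbreak
The paper is organized as follows. Section \ref{S2} collects the facts on the energy and on currents that we need. Section \ref{S3}, which does not involve $\Omega$ or $g$, deals with the Jacobian of $H^{1/2}$ maps and with the maps concentrated near a disc. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4} and Corollary \ref{C1} in Section \ref{S5}. Section \ref{S6} contains some complements and open problems.

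\bigbreak
\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] $B_r(x)$ is the open ball of centre $x$ and radius $r$. A ball is \textit{rational} if its centre and radius are rational. The open unit disc of $\mathbb{C}$ is $\mathbb{B}$.
\item[2)] We write $\delta u(x,y):=u(x)-u(y)$, and $\nu_s$ denotes the measure $\frac{a_{N,s}}{4}|x-y|^{-N-2s}dx\,dy$ on $D_\Omega$. Thus $\E_s(u)=\|\delta u\|_{L^2(\nu_s)}^2$.
\item[3)] $\A_1^s$ is the class $\A_g^s$ for $g\equiv1$.
\item[4)] $\mathbb{H}:=\RN\times(0,\infty)$, with points $(x,t)$, and $\Pi(x,t):=x$.
\end{enumerate}

\section{Functional setting and auxiliary tools}\label{S2}

\subsection{The energy}
In this subsection $N\geq1$ and $s\in(0,1)$ are arbitrary. We shall repeatedly use the identity
\begin{equation}\label{leib}
\delta(uw)=u(x)\,\delta w+w(y)\,\delta u.
\end{equation}
It shows that $\E_s(uw)^{1/2}\leq\E_s(u)^{1/2}+\E_s(w)^{1/2}$ for circle-valued maps. Hence, if $u,v\in\A_g^s$ and $w\in\A_1^s$, then $u\bar v\in\A_1^s$ and $uw\in\A_g^s$. Note also that $w-1\in H^s(\RN)$ and $\E_s(w)=\frac12\|(-\Delta)^{s/2}(w-1)\|_{L^2(\RN)}^2$.

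\begin{lemma}\label{L-energy} $ $
\begin{itemize}
\item[1)] Every sequence in $\A_g^s$ with bounded energy has a subsequence $\{u_n\}$ that converges a.e. to some $u\in\A_g^s$. Moreover,
\[
\E_s(u_n)=\E_s(u)+\E_s(u_n\bar u)+o(1).
\]
\item[2)] $\A_g^s$ is complete for the distance $\E_s(u-v)^{1/2}$, and convergence for this distance implies convergence in $L^2(\Omega)$.
\item[3)] If $u\in\A_g^s$, $w_n\in\A_1^s$, $w_n\to1$ a.e. and $\E_s(w_n)\to0$, then $uw_n\to u$ in $\A_g^s$.
\end{itemize}
\end{lemma}

\begin{proof}
1) The functions $u_n\bar g-1$ are bounded in $H^s(\RN)$ and vanish outside $\Omega$. Rellich's theorem gives the subsequence, and $u\in\A_g^s$ by Fatou's lemma. Put $w_n=u_n\bar u$, so that $\delta u_n=u(x)\delta w_n+w_n(y)\delta u$. The first term is bounded in $L^2(\nu_s)$ and tends to $0$ a.e., hence weakly. The second one tends to $\delta u$ strongly, by dominated convergence. It remains to expand the square.

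2) Integrating only over $\Omega\times\CO$, we get $\E_s(u-v)\geq c\|u-v\|_{L^2(\Omega)}^2$ with $c>0$. So a Cauchy sequence has a subsequence converging a.e., and Fatou's lemma gives the convergence in $\A_g^s$.

3) We have $\delta(uw_n-u)=u(x)\delta w_n+(w_n(y)-1)\delta u$, and both terms tend to $0$ in $L^2(\nu_s)$.
\end{proof}

\begin{lemma}\label{L-EL}
Let $u\in\A_g^s$. Assume either that $u$ is real-valued, or that $\E_s(u)\leq\E_s(ue^{i\phi})$ for all real $\phi\in H^s(\RN)$ with compact support in $\Omega$. Then $u$ is weakly $s$-harmonic in $\Omega$.
\end{lemma}

\begin{proof}
Given $\varphi\in C_0^\infty(\Omega;\mathbb{C})$, write $\bar u\varphi=h+i\phi$. The real functions $h$ and $\phi$ are bounded, have compact support in $\Omega$ and, by \eqref{leib}, belong to $H^s(\RN)$. Setting $e^{i\vartheta}=u(x)\bar u(y)$, we have $|\delta u|^2=2-2\cos\vartheta$ and
\[
\delta u\cdot\delta\varphi=\tfrac12|\delta u|^2\big(h(x)+h(y)\big)+\sin\vartheta\;\delta\phi.
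\]
By symmetry, the integral of the first term against $2\nu_s$ is $\int_\Omega\mathbb{D}_s^2(u)\,h\,dx$, and $h=u\cdot\varphi$. Hence we only have to prove that $\int\sin\vartheta\,\delta\phi\,d\nu_s=0$. This is clear if $u$ is real-valued. In the other case, Taylor's formula gives
\[
|\delta(ue^{it\phi})|^2=2-2\cos(\vartheta+t\,\delta\phi)\leq|\delta u|^2+2t\sin\vartheta\;\delta\phi+t^2|\delta\phi|^2.
\]
Thus $0\leq2t\int\sin\vartheta\,\delta\phi\,d\nu_s+t^2\E_s(\phi)$ for all $t\in\R$, and the integral vanishes.
\end{proof}

\subsection{Minimal connections}
Now let $N\geq2$. We denote by $\Rc$ the group of integer multiplicity rectifiable $(N-1)$-currents $T$ in $\RN$ with finite mass $\M(T)$, and by $\|T\|$ the mass measure. No condition is imposed on the mass of $\partial T$. A \textit{disc} $\Delta$ is a flat oriented $(N-1)$-dimensional ball, regarded as an element of $\Rc$. Its measure is $|\Delta|$, and $c_N$ is the measure of a disc of radius one. We use the following classical facts.

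\begin{theorem}\label{T-GMT} {\rm\cite[Sections 4.1, 4.2 and 5.4]{F}, \cite[Chapters 4, 6 and 7]{Si}}
\begin{itemize}
\item[1)] $\Rc$ is complete for the mass and is stable under restriction to Borel sets. If $M\subset\mathbb{H}$ is a smooth oriented submanifold of dimension $N-1$ and finite measure, then $\Pi_\#M\in\Rc$ and $\M(\Pi_\#M)\leq\mathcal{H}^{N-1}(M)$.
\item[2)] A sequence in $\Rc$ with zero boundaries and bounded masses has a subsequence that converges weakly to an element of $\Rc$. The mass is weakly lower semicontinuous.
\item[3)] Let $T\in\Rc$ have least mass among the elements of $\Rc$ with the same boundary. If $x\in\spt T$ and $\partial T=0$ in $B_r(x)$, then $\|T\|(B_r(x))\geq c_Nr^{N-1}$.
\end{itemize}
\end{theorem}

\begin{definition}
We set $\J:=\{\partial T:T\in\Rc\}$ and, for $S\in\J$,
\[
L(S):=\inf\{\M(T):T\in\Rc,\ \partial T=S\}.
\]
\end{definition}

For $N=2$, $L(S)$ is the length of a minimal connection in the sense of Brezis, Coron and Lieb \cite{BCL}.

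\begin{lemma}\label{L-complete}
The infimum defining $L(S)$ is attained. Moreover, $L(S-S')$ is a complete distance on $\J$, and convergence for this distance implies weak convergence.
\end{lemma}

\begin{proof}
If $\{T_n\}$ is a minimizing sequence, we apply Theorem \ref{T-GMT}, 2) to $T_n-T_1$ and obtain a minimizer. Clearly $L$ is even and subadditive, and $|\langle S,\omega\rangle|\leq L(S)\|d\omega\|_\infty$ for every test form $\omega$. So $L$ defines a distance with the stated property. Finally, if $\sum L(S_{n+1}-S_n)<\infty$, we write $S_{n+1}-S_n=\partial T_n$ with $\sum\M(T_n)<\infty$. Then $S_n\to S_1+\partial\sum_nT_n$ in $\J$.
\end{proof}

The next lemma says that, among many small and well separated discs, at least one contributes its full measure to $L$.

\begin{lemma}\label{L-split}
Let $B_r(x_1),\dots,B_r(x_\ell)$ be disjoint balls and let $\Delta_i$ be a disc of centre $x_i$ and radius at most $r/8$. Let $S\in\J$ satisfy $S=\partial\Delta_i$ in $B_r(x_i)$ for every $i$, and assume that $L(S)<\ell\,c_N(r/4)^{N-1}$. Then there exists $i$ such that
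\[
L(S)\geq L(S-\partial\Delta_i)+|\Delta_i|.
\]
\end{lemma}

\begin{proof}
Let $T\in\Rc$ satisfy $\partial T=S$ and $\M(T)=L(S)$. For some $i$ we have $\|T\|(B_r(x_i))<c_N(r/4)^{N-1}$. If $|x-x_i|=r/2$, the ball $B_{r/4}(x)$ is contained in $B_r(x_i)$ and does not meet $\partial\Delta_i$. Hence $x\notin\spt T$, by Theorem \ref{T-GMT}, 3). It follows that $\spt T$ misses a neighbourhood of the sphere $\partial B_{r/2}(x_i)$. Therefore the restriction $T'$ of $T$ to $B_{r/2}(x_i)$ satisfies $\partial T'=\partial\Delta_i$.

Choose a test form $\omega$ such that $d\omega$ is, in $B_r(x_i)$, the constant unit form that orients $\Delta_i$. Then $|\Delta_i|=\langle\partial\Delta_i,\omega\rangle=\langle T',d\omega\rangle\leq\M(T')$. Since $\M(T)=\M(T-T')+\M(T')$ and $\partial(T-T')=S-\partial\Delta_i$, the result follows.
\end{proof}

\section{The Jacobian of circle-valued maps}\label{S3}

Throughout this section $N\geq2$, and $\G$ is the group of maps $w:\RN\to\Sph^1$ such that $w-1$ belongs to $H^{1/2}(\RN)$ and has compact support. For $w\in\G$ we put
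\[
E(w):=\frac12\|(-\Delta)^{1/4}(w-1)\|_{L^2(\RN)}^2=\frac12\|\mathbb{D}_{1/2}^2(w)\|_{L^1(\RN)}.
\]
Let $X$ be the algebra of bounded functions on $\mathbb{H}$ with gradient in $L^2(\mathbb{H})$. An \textit{extension} of $w$ is a map $W=W_1+iW_2\in X$ with $|W|\leq1$ and trace $w$. Every extension satisfies $E(w)\leq\frac12\int_{\mathbb{H}}|\nabla W|^2$, with equality for the Poisson extension.

\begin{definition}\label{D-jac}
The \textit{Jacobian} of $w\in\G$ is the $(N-2)$-current given, on test forms $\omega$, by
\[
\langle J(w),\omega\rangle:=\frac1\pi\int_{\mathbb{H}}dW_1\wedge dW_2\wedge\Pi^*d\omega,
\]
where $W$ is any extension of $w$.
\end{definition}

\begin{prop}\label{P-jac}
The current $J(w)$ does not depend on the extension. Moreover, for all $v,w\in\G$:
\begin{itemize}
\item[1)] $J(vw)=J(v)+J(w)$ and $J(\bar w)=-J(w)$.
\item[2)] If $w=e^{i\phi}$ a.e. in a ball $B$, with $\phi\in H^{1/2}(B)$ real, then $J(w)=0$ in $B$.
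\item[3)] $J(w)\in\J$ and $\pi L(J(w))\leq E(w)$.
\end{itemize}
\end{prop}

The second result shows that the constant $\pi$ is sharp, with an error that is negligible with respect to $\|w-1\|_{L^2}^2$.

\begin{prop}\label{P-disc}
Let $\Delta$ be a disc of centre $x_0$ and radius $\rho$. There exist maps $w_\tau\in\G$, $0<\tau\leq1/8$, and constants $c,C>0$ depending only on $N$ and $\rho$, such that:
\begin{itemize}
\item[1)] $w_\tau=1$ outside $B_{2\rho}(x_0)$, and $w_\tau-1\in H^s(\RN)$ for all $s\in[1/2,1)$.
\item[2)] $J(w_\tau)=\partial\Delta$.
\item[3)] $E(w_\tau)\leq\pi|\Delta|+C\tau^2|\log\tau|$.
\item[4)] $\|w_\tau-1\|_{L^2(\RN)}^2\geq c\,\tau$.
\end{itemize}
\end{prop}

\begin{remark}
Proposition \ref{P-jac} is essentially known. The Jacobian of $H^{1/2}$ maps was introduced and studied in \cite{HL,R2,BBM}; see also \cite{BMb}. The sharp constant and the corresponding relaxed energy were obtained in the plane by Millot and Pisante \cite{MPi}, and the use of the coarea formula is due to Almgren, Browder and Lieb \cite{ABL}. Proposition \ref{P-disc} is a quantitative form of the dipole construction of \cite{BCL,MPi}. We include the proofs, since we need both statements in every dimension.
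\end{remark}

\subsection{Proof of Proposition \ref{P-jac}}
For a test form $\omega$ and a $2$-form $\beta$ with coefficients in $L^1(\mathbb{H})$, write $I(\beta):=\int_{\mathbb{H}}\beta\wedge\Pi^*d\omega$. We first observe that
\begin{equation}\label{null}
I(d\zeta\wedge d\psi)=0,\qquad\textup{if }\zeta,\psi\in X\textup{ and }\zeta\textup{ has zero trace}.
\end{equation}
If $\zeta\in C_0^\infty(\mathbb{H})$, this is an integration by parts. In general, Hardy's inequality in the variable $t$ allows us to cut off and mollify $\zeta$, so that $\nabla\zeta$ is a limit in $L^2(\mathbb{H})$ of gradients of such functions.

If $V$ and $W$ are two extensions of $w$, then
\[
dW_1\wedge dW_2-dV_1\wedge dV_2=d(W_1-V_1)\wedge dW_2+dV_1\wedge d(W_2-V_2).
\]
By \eqref{null}, $J(w)$ is well defined.

\medbreak
\noindent 1) Let $V,W$ be extensions of $v,w$. Then $VW$ is an extension of $vw$. The form $j(W):=W_1dW_2-W_2dW_1$ satisfies $dj(W)=2\,dW_1\wedge dW_2$, and
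\[
j(VW)-j(V)-j(W)=(|W|^2-1)\,j(V)+(|V|^2-1)\,j(W).
\]
The right hand side is a sum of terms $\zeta\,d\psi$ with $\zeta,\psi$ as in \eqref{null}. This proves the first identity. The second one follows, since $J(1)=0$.

\medbreak
\noindent 2) Let $\omega$ be supported in $B$. Take $\chi,\chi'\in C_0^\infty(B;[0,1])$ with $\chi'=1$ near $\spt\omega$ and $\chi=1$ on $\spt\chi'$. If $\Phi$ is the Poisson extension of $\chi\phi\in H^{1/2}(\RN)$, then $V=e^{i\Phi}$ is an extension of $v=e^{i\chi\phi}\in\G$, and $dV_1\wedge dV_2=0$. Hence $J(v)=0$, and $J(w)=J(w\bar v)$.

Now $w\bar v=1$ on $\spt\chi'$, and its Poisson extension $W$ satisfies $|W-1|\leq C(1+t)^{-N}$. Therefore $\chi'(x)+(1-\chi'(x))W$ is another extension of $w\bar v$. It is constant near $\spt\omega\times(0,\infty)$, and so $\langle J(w\bar v),\omega\rangle=0$.

\medbreak
\noindent 3) We claim that, for every extension $W$ of $w$,
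\begin{equation}\label{weight}
I\big(f(W)\,dW_1\wedge dW_2\big)=\Big(\int_{\mathbb{B}}f\Big)\langle J(w),\omega\rangle,\qquad\forall\ f\in C_0^\infty(\mathbb{B}).
\end{equation}
Put $\tilde f:=f-\frac1\pi\int_{\mathbb{B}}f$. It is enough to find a smooth $1$-form $\alpha$ on $\R^2$, with coefficients vanishing on $\Sph^1$, such that $d\alpha=\tilde f\,dy_1\wedge dy_2$. Indeed, $W^*\alpha$ is then a sum of terms $\zeta\,d\psi$ as in \eqref{null}. If $\int_{\mathbb{B}}f=0$, Poincar\'e's lemma gives such a form with compact support in $\mathbb{B}$. If $f$ is radial and vanishes near the origin, we take
\[
\alpha=\frac{1}{2\pi|y|^2}\Big(\int_{\{|\xi|<|y|\}}\tilde f\,d\xi\Big)(y_1\,dy_2-y_2\,dy_1).
\]
Every $f$ is a sum of two functions of these types, and \eqref{weight} follows.

Now let $W$ be the Poisson extension. By Sard's theorem, for a.e. $y\in\mathbb{B}$ the set $M_y:=W^{-1}(y)\subset\mathbb{H}$ is a smooth submanifold of dimension $N-1$, possibly empty, with the orientation induced by $dW_1\wedge dW_2$. The coarea formula gives
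\begin{equation}\label{coarea}
I\big(f(W)\,dW_1\wedge dW_2\big)=\int_{\mathbb{B}}f(y)\Big(\int_{M_y}\Pi^*d\omega\Big)dy
\end{equation}
and
\[
\int_{\mathbb{B}}\mathcal{H}^{N-1}(M_y)\,dy\leq\int_{\mathbb{H}}|dW_1\wedge dW_2|\leq\frac12\int_{\mathbb{H}}|\nabla W|^2=E(w).
\]
We compare \eqref{weight} and \eqref{coarea} for all $\omega$ in a countable $C^1$-dense set of test forms. This shows that $\partial(\Pi_\#M_y)=J(w)$ for a.e. $y\in\mathbb{B}$. Since $|\mathbb{B}|=\pi$, we have $\pi\mathcal{H}^{N-1}(M_y)\leq E(w)$ for all $y$ in a set of positive measure. We conclude by Theorem \ref{T-GMT}, 1). \qed

\subsection{Proof of Proposition \ref{P-disc}}
After a rigid motion and a dilation, we may assume that $\Delta=\{0\}\times\{|x'|<1\}$, where $x=(x_1,x')$. We write $z=x_1+it$ and define, on $\mathbb{H}$,
\[
\lambda(x'):=\tau(1-|x'|^2)^+,\qquad b:=\frac{z-i\lambda(x')}{z+i\lambda(x')}.
\]
Then $|b|\leq1$, with equality for $t=0$, and $b=1$ for $|x'|\geq1$. For $|x'|<1$, $b$ maps the upper half of the $z$-plane conformally onto $\mathbb{B}$, and
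\begin{equation}\label{db}
|\partial_zb|=\frac{2\lambda}{|z+i\lambda|^2},\qquad|\nabla_{x'}b|\leq\frac{4\tau}{|z+i\lambda|}.
\end{equation}
If $|z|\geq1/2$, then $|b-1|\leq4\tau\leq1/2$, and the principal logarithm satisfies $|\log b|+|\nabla\log b|\leq C\tau$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and set
\[
W:=b\quad\textup{if }|z|\leq1/2,\qquad W:=\exp\big(\chi(|z|)\log b\big)\quad\textup{if }|z|\geq1/2.
\]
The map $W$ is locally Lipschitz in $\mathbb{H}$ and extends continuously to $(\RN\setminus\partial\Delta)\times\{0\}$. We call $w_\tau$ its boundary value. Then $|W|\leq1$ and $|w_\tau|=1$.

\medbreak
\noindent 1) Clearly $w_\tau=1$ outside $B_2(0)$. The map $w_\tau$ is locally Lipschitz outside $\partial\Delta$, and \eqref{db} gives $|\nabla w_\tau|\leq C_\tau/\dist(x,\partial\Delta)$. Since $\partial\Delta$ has codimension two, $w_\tau-1\in W^{1,p}(\RN)$ for all $p<2$. For $s\in(1/2,1)$, the Gagliardo--Nirenberg inequality \cite[Theorem 1]{BM} gives $L^\infty(\RN)\cap W^{1,2s}(\RN)\subset H^s(\RN)$. This proves 1), and in particular $w_\tau\in\G$.

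\medbreak
\noindent 3) The region $\{|z|\geq1/2\}$ contributes at most $C\tau^2$ to $\int_{\mathbb{H}}|\nabla W|^2$. For fixed $|x'|<1$ we have
\[
\frac12\int_{\{t>0\}}|\nabla_{x_1,t}\,b|^2\,dx_1dt=|\mathbb{B}|=\pi,\qquad
\int_{\{t>0,\ |z|<1/2\}}\frac{dx_1dt}{|z+i\lambda|^2}\leq\pi\log\frac1\lambda.
\]
We integrate in $x'$, using \eqref{db} and the integrability of $\log(1-|x'|^2)$. This yields
\[
\frac12\int_{\mathbb{H}}|\nabla W|^2\leq\pi|\Delta|+C\tau^2|\log\tau|.
\]
Hence $W$ is an extension of $w_\tau$ and 3) holds.

\medbreak
\noindent 2) We have $|W|\geq1/2$ for $|z|\geq1/2$. Thus $W$ is smooth in the open set $\{|W|<1/2\}$, and for $|y|<1/2$
\[
W^{-1}(y)=\Big\{|x'|<1,\ z=i\lambda(x')\frac{1+y}{1-y}\Big\}.
\]
This is a smooth graph over $\{|x'|<1\}$ with boundary $\partial\Delta\times\{0\}$. Its orientation, read in the variable $x'$, does not depend on $y$, because $b$ is holomorphic in $z$. We apply \eqref{weight} and \eqref{coarea} with $f$ supported in $\{|y|<1/2\}$ and $\int_{\mathbb{B}}f=1$. By Stokes' theorem, $J(w_\tau)=\pm\partial\Delta$. If the sign is negative, we replace $w_\tau$ by $\bar w_\tau$.

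\medbreak
\noindent 4) If $|x_1|<\lambda(x')$, then $|w_\tau-1|^2=4\lambda^2/(x_1^2+\lambda^2)\geq2$. The set of these points has measure $2\int\lambda\,dx'$, which is a constant multiple of $\tau$. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

We assume \eqref{A1} throughout this section. Since $s\geq1/2$, we have $\A_1^s\subset\G$, and we can define
\[
J_u:=J(u\bar g)\in\J,\qquad u\in\A_g^s.
\]
By Proposition \ref{P-jac}, for $u,v\in\A_g^s$ and $w\in\A_1^s$,
\begin{equation}\label{rules}
J_{uw}=J_u+J(w),\qquad J_u-J_v=J(u\bar v),\qquad\pi L(J_u-J_v)\leq E(u\bar v).
\end{equation}
Both theorems will be deduced from the following statement.

\begin{prop}\label{P-main}
Assume the hypotheses of Theorem \ref{T1} or those of Theorem \ref{T2}. Let $\e>0$ and let $\{(B_j,R_j)\}$ be an at most countable family of pairs, where $B_j\subset\Omega$ is a ball and $R_j\in\J$. Then there exists $u\in\A_g^s$ such that:
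\begin{itemize}
\item[a)] $\E_s(u)<e_s(g)+\e$.
\item[b)] $\E_s(u)\leq\E_s(v)$ for every $v\in\A_g^s$ with $J_v=J_u$.
\item[c)] For every $j$, the currents $J_u$ and $R_j$ do not coincide in $B_j$.
\end{itemize}
\end{prop}

\subsection{Proof of Proposition \ref{P-main} for $s>1/2$}
The following lemma is the point where the extra differentiability is used, as in \cite[Section 4]{AF}.

\begin{lemma}\label{L-cont}
Let $s>1/2$. If $u_n,u\in\A_g^s$, $u_n\to u$ a.e. and $\{\E_s(u_n)\}$ is bounded, then $J_{u_n}\to J_u$ in $\J$.
\end{lemma}

\begin{proof}
The maps $w_n=u_n\bar u$ have bounded energy $\E_s$, and $w_n-1\to0$ in $L^2(\RN)$. By H\"older's inequality on the Fourier side,
\[
\|\mathbb{D}_{1/2}^2(w_n)\|_{L^1(\RN)}=2E(w_n)\leq\|w_n-1\|_{L^2(\RN)}^{2-1/s}\big(2\,\E_s(w_n)\big)^{1/(2s)}\to0.
\]
We conclude by \eqref{rules}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P-main} for $s>1/2$}]
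By Lemmas \ref{L-cont} and \ref{L-complete}, the sets
\[
Z_j:=\{u\in\A_g^s:J_u=R_j\textup{ in }B_j\}
\]
are closed in $\A_g^s$. Let us check that they have empty interior. Let $x_0$ be the centre of $B_j$, let $w$ be one of the maps of Proposition \ref{P-disc} for a disc of centre $0$ and radius one, and put $w^\rho(x):=w((x-x_0)/\rho)$. For small $\rho$ we have $w^\rho\in\A_1^s$, and $J(w^\rho)$ is the boundary of a disc contained in $B_j$. Hence $uw^\rho\notin Z_j$ whenever $u\in Z_j$. On the other hand, $\E_s(w^\rho)=C\rho^{N-2s}\to0$ as $\rho\to0$, so that $uw^\rho\to u$ by Lemma \ref{L-energy}, 3).

By Baire's theorem, there exists $v\in\A_g^s\setminus\bigcup_jZ_j$ with $\E_s(v)<e_s(g)+\e$. By Lemma \ref{L-energy}, 1) and Lemma \ref{L-cont}, $\E_s$ attains its minimum on $\{u\in\A_g^s:J_u=J_v\}$. Any minimizer satisfies a), b) and c).
\end{proof}

\subsection{Proof of Proposition \ref{P-main} for $s=1/2$}
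In this subsection $s=1/2$ and $g$ is not a.e. constant in $\CO$. We omit the index $s$, and we note that $\E=E$ on $\A_1$. For $S\in\J$ we introduce the relaxed energy and its infimum,
\[
F_S(u):=\E(u)+\pi L(S-J_u),\qquad m(S):=\inf_{u\in\A_g}F_S(u).
\]
The function $m$ is $\pi$-Lipschitz on $\J$. The first lemma is the analogue of the lower semicontinuity results of \cite{BBC,MPi}.

\begin{lemma}\label{L-min}
For every $S\in\J$, the infimum $m(S)$ is attained.
\end{lemma}

\begin{proof}
Let $\{u_n\}$ be a minimizing sequence. Passing to a subsequence, we may assume that it converges to some $u\in\A_g$ as in Lemma \ref{L-energy}, 1). By \eqref{rules},
\[
F_S(u)\leq\E(u)+\pi L(J_{u_n}-J_u)+\pi L(S-J_{u_n})\leq\E(u)+\E(u_n\bar u)+\pi L(S-J_{u_n})=F_S(u_n)+o(1).\qedhere
\]
\end{proof}

We now prove \eqref{intro}. This is the only place where the hypothesis on $g$ is used.

\begin{lemma}\label{L-gain}
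There exists $\gamma>0$ such that \eqref{intro} holds for all $u\in\A_g$ and $w\in\A_1$.
\end{lemma}

\begin{proof}
Write $u(x)\bar u(y)=e^{i\vartheta}$ and $w(x)\bar w(y)=e^{i\vartheta'}$. Then
\[
\tfrac12\big(|\delta(uw)|^2+|\delta(u\bar w)|^2\big)=2-2\cos\vartheta\cos\vartheta'=|\delta u|^2+|\delta w|^2-\tfrac12|\delta u|^2|\delta w|^2.
\]
We integrate against $\nu$. In the last term we keep only $\Omega\times\CO$ and $\CO\times\Omega$, which give equal contributions. Thus
\[
\frac12\int|\delta u|^2|\delta w|^2\,d\nu\geq\int_\Omega|w(x)-1|^2\Big(\frac{a_{N,1/2}}{4}\int_{\CO}\frac{|u(x)-g(y)|^2}{|x-y|^{N+1}}\,dy\Big)dx.
\]
If $\Omega\subset B_R(0)$, the expression in parentheses is at least
\[
\gamma:=\min_{p\in\Sph^1}\ \frac{a_{N,1/2}}{4}\int_{\CO}\frac{|p-g(y)|^2}{(R+|y|)^{N+1}}\,dy.
\]
The integral is continuous in $p$, and it is positive for every $p$ because $g$ is not a.e. constant in $\CO$. Hence $\gamma>0$.
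\end{proof}

\begin{lemma}\label{L-strict}
For every $\rho>0$ there exists $\eta\in(0,1]$ with the following property. If $\Delta$ is a disc of centre $x_0$ and radius $\rho$, and $B_{2\rho}(x_0)\subset\Omega$, then
\[
\tfrac12\big(m(S+\partial\Delta)+m(S-\partial\Delta)\big)\leq m(S)+\pi|\Delta|-\eta,\qquad\forall\ S\in\J.
\]
\end{lemma}

\begin{proof}
Let $w=w_\tau\in\A_1$ be given by Proposition \ref{P-disc}. We fix $\tau$ so small that $C\tau^2|\log\tau|\leq\gamma c\tau/2$, and we put $\eta:=\min\{1,\gamma c\tau/2\}$. For $u\in\A_g$ we have $J_{uw}=J_u+\partial\Delta$ and $J_{u\bar w}=J_u-\partial\Delta$. Therefore, by Lemma \ref{L-gain},
\[
\tfrac12\big(F_{S+\partial\Delta}(uw)+F_{S-\partial\Delta}(u\bar w)\big)\leq F_S(u)+E(w)-\gamma\|w-1\|_{L^2}^2\leq F_S(u)+\pi|\Delta|-\eta.
\]
It remains to take the infimum over $u$.
\end{proof}

Given a ball $B\subset\Omega$ and $R\in\J$, we define
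\[
m_{B,R}(S):=\inf\{F_S(u):u\in\A_g,\ J_u=R\textup{ in }B\},\qquad\mathcal{O}_{B,R}:=\{S\in\J:m(S)<m_{B,R}(S)\},
\]
with the convention $\inf\emptyset=+\infty$. The next lemma is the main step of the proof.

\begin{lemma}\label{L-dense}
The set $\mathcal{O}_{B,R}$ is open and dense in $\J$.
\end{lemma}

\begin{proof}
The function $m_{B,R}$ is either identically $+\infty$ or $\pi$-Lipschitz, so $\mathcal{O}_{B,R}$ is open. To prove the density, we fix $S\in\J$ and $\kappa\in(0,1)$, and we look for an element of $\mathcal{O}_{B,R}$ at distance less than $2\kappa$ from $S$.

\medbreak
\noindent\textbf{Step 1}: \textit{Construction of the candidate.}

Write $S-R=\partial T$ with $T\in\Rc$, and choose a ball $B'\subset B$ such that $\|T\|(B')<\kappa$. Let $T_0$ be the restriction of $T$ to $\RN\setminus B'$ and put $S_0:=R+\partial T_0$. Then
\begin{equation}\label{S0}
L(S-S_0)<\kappa\qquad\textup{and}\qquad S_0=R\ \textup{ in }B'.
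\end{equation}
For small $r$, the ball $B'$ contains at least $c\,r^{-N}$ disjoint balls of radius $r$, where $c>0$ does not depend on $r$. Hence we can fix $r$ and disjoint balls $B_r(x_1),\dots,B_r(x_\ell)\subset B'$ such that
\begin{equation}\label{many}
\pi\,\ell\,c_N(r/4)^{N-1}>m(S_0)+\pi+1.
\end{equation}
Next we fix $\rho\in(0,r/8]$ so small that $a:=c_N\rho^{N-1}$ satisfies $\ell a<\kappa$. For each $i$ we take a disc of centre $x_i$ and radius $\rho$. Among the $2^\ell$ ways of orienting these discs, we choose one, $\Delta_1,\dots,\Delta_\ell$, that minimizes the value of $m$ at
\[
S_*:=S_0+\sum_{i=1}^{\ell}\partial\Delta_i.
\]
Then $L(S-S_*)<2\kappa$ and $m(S_*)\leq m(S_0)+\pi$. We set $S_i:=S_*-\partial\Delta_i$, and we take $\eta$ from Lemma \ref{L-strict}.

\medbreak
\noindent\textbf{Step 2}: \textit{For every $i$, $m(S_*)\leq m(S_i)+\pi a-\eta$.}

The current $S_i+\partial\Delta_i$ is $S_*$, while $S_i-\partial\Delta_i$ is obtained by reversing the orientation of the $i$-th disc. By our choice of the orientations, $m(S_*)\leq m(S_i-\partial\Delta_i)$. Hence
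\[
m(S_*)\leq\tfrac12\big(m(S_i+\partial\Delta_i)+m(S_i-\partial\Delta_i)\big),
\]
and Lemma \ref{L-strict} applies.

\medbreak
\noindent\textbf{Step 3}: \textit{$m_{B,R}(S_*)\geq m(S_*)+\eta$.}

Let $u\in\A_g$ satisfy $J_u=R$ in $B$. We have to show that $F_{S_*}(u)\geq m(S_*)+\eta$. Since $\eta\leq1$, we may assume that $F_{S_*}(u)\leq m(S_*)+1$. Then, by \eqref{many},
\[
\pi L(S_*-J_u)\leq m(S_0)+\pi+1<\pi\,\ell\,c_N(r/4)^{N-1}.
\]
By \eqref{S0}, $S_0-J_u=0$ in $B'$, and so $S_*-J_u=\partial\Delta_i$ in $B_r(x_i)$ for every $i$. Thus Lemma \ref{L-split} provides an index $i$ such that $L(S_*-J_u)\geq L(S_i-J_u)+a$. Using Step 2 for this index, we obtain
\[
F_{S_*}(u)\geq F_{S_i}(u)+\pi a\geq m(S_i)+\pi a\geq m(S_*)+\eta.
\]
This proves Step 3, and hence $S_*\in\mathcal{O}_{B,R}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P-main} for $s=1/2$}]
Take $v\in\A_g$ with $\E(v)<e_{1/2}(g)+\e/2$. By Lemmas \ref{L-complete} and \ref{L-dense} and Baire's theorem, there exists $S\in\bigcap_j\mathcal{O}_{B_j,R_j}$ such that $\pi L(S-J_v)<\e/2$. Let $u$ be a minimizer of $F_S$, given by Lemma \ref{L-min}. Then $\E(u)\leq F_S(u)\leq F_S(v)<e_{1/2}(g)+\e$, which is a). Property b) holds because the term $L(S-J_u)$ depends only on $J_u$. Finally, $F_S(u)=m(S)<m_{B_j,R_j}(S)$ for every $j$, and this gives c).
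\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proofs of Theorems \ref{T1} and \ref{T2}}]
Let $\mathcal{W}$ be the set of weak solutions to \eqref{Pg} that satisfy 1), 2) and 3). We assume by contradiction that $\mathcal{W}$ is at most countable, possibly empty. We say that a map \textit{lifts} in a ball $B$ if it equals $e^{i\phi}$ a.e. in $B$ for some real $\phi\in H^{1/2}(B)$. For each rational ball $B\subset\Omega$ in which some element of $\A_g^s$ lifts, we choose one such element $v_B$. We also fix a ball $B_0\subset\Omega$. Let $u$ be given by Proposition \ref{P-main} for the family made of all the pairs $(B,J_{v_B})$ and all the pairs $(B_0,J_v)$ with $v\in\mathcal{W}$.

Property 1) is a). If $\phi$ is as in 2), then $e^{i\phi}\in\A_1^s$, and $J(e^{i\phi})=0$ by Proposition \ref{P-jac}, 2). Hence 2) follows from b), and $u$ is a weak solution by Lemma \ref{L-EL}. Suppose that $u$ lifts in some ball of $\Omega$. Then it lifts in a smaller rational ball $B$, and so does $u\bar v_B$. By \eqref{rules} and Proposition \ref{P-jac}, 2), we get $J_u=J_{v_B}$ in $B$, which contradicts c). Thus 3) holds and $u\in\mathcal{W}$. But then $(B_0,J_u)$ belongs to the family, and c) fails. Therefore $\mathcal{W}$ is uncountable.

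Finally, let $u\in\mathcal{W}$ and let $B\subset\Omega$ be a ball. If the essential range of $u$ in $B$ were not the whole circle, it would be contained in a closed proper arc. On such an arc the argument is a Lipschitz function. Since $u\in H^s(B)\subset H^{1/2}(B)$, the map $u$ would lift in $B$, against 3). In particular, $u$ is nowhere continuous in $\Omega$.
\end{proof}

\section{Proof of Corollary \ref{C1}}\label{S5}

If $N\leq2s$, then $N=1$ and $s\geq1/2$. In this case every weakly $s$-harmonic map into a sphere is smooth in $\Omega$, by \cite[Theorem 1.1]{MPS}; see also \cite{DR}.

Let $N>2s$. By Definition \ref{weak}, a weakly $s$-harmonic map into $\Sph^1$ remains weakly $s$-harmonic when $\Sph^1$ is regarded as a great circle of $\Sph^k$. So we may assume that $k=1$. If $s\geq1/2$, then $N\geq2$, and we apply Theorem \ref{T1} or Theorem \ref{T2} with $g=e^{i\phi}$, where $\phi\in C_0^\infty(\RN\setminus\overline\Omega)$ is real and not identically zero.

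If $s<1/2$, let $Y$ be the closed subset of $\A_1^s$ formed by the real-valued maps. Its elements are weakly $s$-harmonic, by Lemma \ref{L-EL}. For a rational ball $B\subset\Omega$ of centre $x_0$, the set $Y_B$ of the maps in $Y$ that are a.e. constant in $B$ is closed. For small $\rho$, the map $w^\rho:=1-2\,\mathbf{1}_{B_\rho(x_0)}$ belongs to $Y$, because $s<1/2$, and $\E_s(w^\rho)=C\rho^{N-2s}$. If $u\in Y_B$, then $uw^\rho\notin Y_B$, and $uw^\rho\to u$ as $\rho\to0$ by Lemma \ref{L-energy}, 3). So $Y_B$ has empty interior in $Y$. By Baire's theorem, some $u\in Y$ takes both values $\pm1$ on sets of positive measure in every ball of $\Omega$. This map is nowhere continuous in $\Omega$. \qed

\section{Further results and open problems}\label{S6}

\subsection{Further results} $ $
\begin{itemize}
\item[1)] Let $u_n$ be a solution given by Theorem \ref{T1} or Theorem \ref{T2} with $\e=1/n$. By Lemma \ref{L-energy}, 1), a subsequence converges a.e. to a minimizer $u$ of $\E_s$ in $\A_g^s$, and $\E_s(u_n\bar u)\to0$. By Lemma \ref{L-energy}, 3), the convergence is strong. Thus at least one minimizer is a strong limit of nowhere continuous solutions with the same exterior datum.
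\item[2)] For $s=1/2$, the Poisson extension $U$ of a weak solution is a weakly harmonic map whose boundary values along $\Omega$ are free on $\Sph^1$; see \cite{MS}. For the solutions of Theorem \ref{T1}, $U$ has no limit at any point of $\Omega\times\{0\}$, since otherwise $u$ would have small oscillation near that point. Hence there is no partial regularity at the free boundary for weakly harmonic maps, even when they take values in the flat disc.
\end{itemize}

\subsection{Open problems} $ $
\begin{itemize}
\item[1)] Does Theorem \ref{T1} hold for constant data? The method does not apply. Indeed, if $g\equiv1$, Proposition \ref{P-jac}, 3) gives $F_S(u)\geq\pi L(J_u)+\pi L(S-J_u)\geq F_S(1)$, so the constant map minimizes every $F_S$.
\item[2)] Our maps into $\Sph^k$ take their values in a great circle. For $k\geq2$, are there nowhere continuous solutions when the exterior datum is not contained in a great circle? The same question can be asked for $k=1$, $s<1/2$ and data that take more than two values. In both situations the Jacobian is no longer available.
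\end{itemize}

\end{document}
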